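\documentclass[a4paper,12pt]{article}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}

\title{Stable partitions under arbitrary sharing rules\\ and restrictions on coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents have types, an institution specifies which combinations of types can form funded coalitions, and a rule divides each coalition's endowment. We characterize all pairs of an institution and an anonymous rule for which a stable partition exists for every population and all endowments. The institution is arbitrary, and the rule need not be continuous, monotonic, or consistent. Stability is guaranteed if and only if three explicit configurations of payoffs never occur. If none occurs, a deferred acceptance algorithm finds a stable partition in polynomial time. If one occurs, deciding whether a stable partition exists is NP-complete. For strictly resource monotonic rules, the characterization says that each part of the institution is a marriage market or uses a parametric rule.\smallskip

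\noindent\textbf{Keywords:} claims problems, coalition formation, sharing rules, stable partitions, rings.\smallskip

\noindent\textbf{JEL codes:} C62, C71, C78, D63, D71.
\end{abstract}

\section{Introduction}

An agency that funds teams makes two decisions. It decides which teams are eligible, for instance by asking for a minimal size or for partners from several disciplines. It also decides how a team divides its budget. Together these decisions determine whether the applicants can settle on a \emph{stable} partition, one that no team would unanimously like to overturn.

Each decision can secure stability by itself. If only pairs from two different sides are eligible, any way of dividing budgets will do \citep{GS}. If the dividing rule is continuous, resource monotonic, and consistent, any eligibility requirement will do \citep{GI}. \citet{GK} work in the second regime. They require coalitions to have at least $\theta$ members, make endowments proportional to claims, and construct stable partitions for two classical rules. They also ask about other ways of assigning endowments, and they observe that stability can fail when agents have single-peaked preferences. Behind these results lies a general question: exactly which combinations of eligibility requirement and rule guarantee stability?

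We answer this question for all requirements and rules that depend on agents only through their types. A type can record a claim, a discipline, a side of the market, or anything else. We collect the payoff vectors that a rule can produce for eligible coalitions in a \emph{menu}, and we study its \emph{rings}, which are cyclic sequences of improvements. Our main result (Theorem~\ref{thm:main}) states that stability is guaranteed if and only if the menu has
\begin{enumerate}[label=(\Alph*),nosep]
\item no ring of odd length,
\item no ring with two coalitions of three or more members at odd distance, and
\item no ring with two side options at odd distance that compete for the same type of agent.
\end{enumerate}
Each of these obstructions also makes the existence problem NP-complete. Hence, no menu is ``occasionally unstable but easy to check'' unless P${}={}$NP.

The positive half rests on an existence theorem for arbitrary hedonic games (Theorem~\ref{thm:ordinal}). When there is no odd ring, each strongly connected part of the game has two hidden sides, even if coalitions are large and no sides were specified in advance. Under a condition on ties, one of these sides can make proposals. The theorem contains the existence results of \citet{GS} and, for finite digraphs, of \citet{Richardson}, as well as existence in games without rings. It also covers games that none of them covers.

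We then apply the characterization to claims rules. Under a minimal coalition size, and under every institution that only admits coalitions of three or more agents, a rule guarantees stability if and only if it is parametric, in an ordinal sense, wherever all payoffs are positive (Theorem~\ref{thm:theta}). For strictly resource monotonic rules and an arbitrary institution, the two regimes described above are the only ones (Theorem~\ref{thm:strict}).

The closest earlier work is \citet{Pycia}. He considers a fixed population, families of coalitions that satisfy richness conditions, and rules that are continuous, strictly monotonic, and unbounded. He shows that stability forces Nash bargaining. We drop his conditions on the coalitions and on the rule. In exchange, we let the population vary and require anonymity, so our theorem does not contain his. \citet{GI} stated a characterization for continuous claims rules, but its necessity part was later withdrawn \citep{GIcorr}. \citet{AGIM} show that resource monotonicity and consistency suffice without continuity, and they give an example in which these properties are not necessary. All of these sufficient conditions exclude rings altogether, as does the common ranking property of \citet{FS}. \citet{BIN} study the role of rings in the dynamics of coalition formation, and \citet{Iwase} give a sufficient condition for many-to-one matching that relaxes the alignment of preferences.

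A second literature restricts the feasible coalitions so that all preferences admit a stable outcome \citep{KW,BG,Demange,Huang}. For roommate problems, \citet{Chung} shows that it suffices to exclude odd rings. In the language of digraphs, \citet{Duchet} studies how ties affect odd cycles. On the computational side, \citet{Ronn} shows that the roommate problem with ties is NP-complete, and \citet{MR} obtain tractable matching problems when a few types determine all preferences. In our model two coalitions with the same types may have different endowments, so types do not determine preferences.

Section~\ref{sec:model} presents an example and the model. Section~\ref{sec:main} states the characterization, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:claims} treats claims rules. Section~\ref{sec:conc} concludes. The proofs of the theorems are in the appendices.

\section{The Model}\label{sec:model}

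\subsection{An example to illustrate the obstructions}\label{sec:ex}

There are theorists, experimentalists, and technicians. Table~\ref{tab} lists five kinds of projects, the participants they need, and what they pay. Any group with the right participants may or may not have a project of a given kind. An agent can join one project and otherwise receives zero.

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c}
Project & Theorist & Experimentalist & Technician\\ \hline\hline
$K$ & 3 & 1 & --\\
$K'$ & 1 & 3 & 1\\
$K''$ & 3 & 1 & 1\\
$L$ & 2 & -- & 1\\
$L'$ & -- & 2 & 1
\end{tabular}
\caption{Projects and payoffs.}\label{tab}
\end{table}

Suppose first that only $K$ and $K'$ occur. Theorists and experimentalists disagree about them, so no common ranking exists. Coalitions can also overlap in odd cycles through the technicians. Nevertheless, our results show that a stable partition always exists.

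Now replace $K$ by $K''$. Take theorists $t_1,t_2$, experimentalists $e_1,e_2$, and technicians $g,h$, and let the groups
\[
\{t_1,e_1,g\},\quad \{e_1,t_2,h\},\quad \{t_2,e_2,g\},\quad \{e_2,t_1,h\}
\]
have projects $K'',K',K'',K'$. Any two of these groups intersect, and each is overturned by the next one in cyclic order. Thus no partition is stable. This is obstruction (B).

Finally, return to $K$ and $K'$. Adding only $L$, or only $L'$, preserves the guarantee of stability. Adding both destroys it. This is obstruction (C).

\subsection{Institutions, rules, and generalized claims problems}

Let $\mathcal T$ be a set of \textbf{types}. Each type $t$ has a claim $c_t>0$, and different types may have the same claim. A \textbf{composition} is a non-empty finite multiset of types. An \textbf{institution} $\I$ is any set of compositions, which we call \textbf{admissible}. For instance, the \textbf{$\theta$-minimal institution} admits all compositions with at least $\theta$ members. Marriage markets, many-to-one matching, three-sided matching, and diversity quotas are other examples.

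A \textbf{rule} $F$ assigns to each admissible composition $(t_1,\dots,t_k)$ and each endowment $E\in[0,\sum_m c_{t_m}]$ payoffs $x_1,\dots,x_k$ with $0\le x_m\le c_{t_m}$ and $\sum_m x_m=E$. Rules are anonymous: permuting the members permutes their payoffs.

A \textbf{generalized claims problem} consists of a finite set of agents with types and an endowment $E_S$ for each coalition $S$. An admissible coalition divides $E_S$, which is at most the sum of its claims, according to $F$. Any other coalition has endowment zero and pays zero. A coalition \textbf{blocks} a partition if it pays each of its members strictly more than the partition does. A partition is \textbf{stable} if no coalition blocks it. Rule $F$ \textbf{guarantees stability on} $\I$ if every generalized claims problem has a stable partition.

\subsection{Menus and markets}

A \textbf{contract} is a non-empty finite set of \textbf{seats}. Each seat $a$ has a type $t(a)$ and a payoff $x(a)>0$. A \textbf{menu} $\K$ is any set of contracts. The menu $\K(\I,F)$ consists of all allocations chosen by $F$ for admissible compositions in which every payoff is positive.

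A \textbf{market over} $\K$ consists of a finite set of agents with types and a family of \textbf{listed} coalitions. Each listed coalition $S$ has one contract in $\K$ and a type-preserving bijection from its members to the seats. We write $x_i(S)$ for the payoff of member $i$.

A \textbf{matching} $\mu$ is a set of disjoint listed coalitions. We write $x_i(\mu)$ for the payoff of agent $i$, which is zero if she is unmatched. A member $i$ of a listed coalition $S$ \textbf{vetoes} $S$ if $x_i(\mu)\ge x_i(S)$. If no member vetoes $S$, then $S$ \textbf{blocks} $\mu$. A matching is \textbf{stable} if no listed coalition blocks it.

Any hedonic game can be written as a market: give each agent her own type and list the coalitions that all members strictly prefer to being alone.

\begin{lemma}\label{lem:red}
Rule $F$ guarantees stability on $\I$ if and only if every market over $\K(\I,F)$ has a stable matching.
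\end{lemma}

\begin{proof}
Given a generalized claims problem, list the coalitions in which all payoffs are positive. No other coalition can block. Complete a stable matching of this market by singletons. These singletons pay zero, since otherwise they would be listed and would block. Hence the resulting partition is stable.

Conversely, given a market, endow each listed coalition with the sum of its payoffs and every other coalition with zero. By anonymity, $F$ reproduces the payoffs of the market. The listed coalitions in a stable partition then form a stable matching.
\end{proof}

\subsection{Rings}

A \textbf{ring of a menu} is a cyclic sequence $(K_s,a_s,b_s)_{s\in\mathbb Z_n}$, $n\ge1$, in which $K_s\in\K$, $a_s$ and $b_s$ are two \emph{different} seats of $K_s$, and
\[
t(b_s)=t(a_{s+1}),\qquad x(b_s)<x(a_{s+1}).
\]
Contracts may repeat. The pair $(b_s,a_{s+1})$ is \textbf{link} $s$. It describes an agent who gains by moving from $K_s$ to $K_{s+1}$. A seat $m$ of any contract lies \textbf{inside link} $s$ if $t(m)=t(b_s)$ and $x(b_s)<x(m)<x(a_{s+1})$. A ring is odd or even according to its length $n$.

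A \textbf{ring of a market} is a cyclic sequence $(S_s,i_s)_{s\in\mathbb Z_n}$ of listed coalitions and agents with
\[
i_s\in S_s\cap S_{s+1},\qquad x_{i_s}(S_s)<x_{i_s}(S_{s+1}),\qquad i_{s-1}\ne i_s.
\]
Coalitions and non-consecutive agents may repeat. Replacing coalitions by their contracts, and agents by their seats, turns a ring of a market into a ring of the menu.

\section{The characterization}\label{sec:main}

An \textbf{obstruction} in a menu $\K$ is one of the following.
\begin{enumerate}[label=(\Alph*)]
\item An odd ring.
\item An even ring and indices $r,s$, with $r-s$ odd, such that $K_r$ and $K_s$ each have at least three seats.
\item An even ring, indices $r,s$ with $r-s$ odd, a contract $L\in\K$ with seats $m\neq g$, and a contract $L'\in\K$ with seats $m'\ne g'$, such that $m$ lies inside link $r$, $m'$ lies inside link $s$, and $t(g)=t(g')$.
\end{enumerate}

\begin{theorem}\label{thm:main}
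Let $\K$ be any menu.
\begin{enumerate}[label=\emph{(\roman*)},nosep]
\item If $\K$ has no obstruction, then every market over $\K$ has a stable matching. One can be found in time polynomial in the numbers of agents and listed coalitions.
\item If $\K$ has an obstruction, then some market over $\K$ has no stable matching. Moreover, for some finite $\K'\subseteq\K$, deciding whether a market over $\K'$ has a stable matching is NP-complete.
\end{enumerate}
In particular, a rule $F$ guarantees stability on an institution $\I$ if and only if $\K(\I,F)$ has no obstruction.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The idea behind the obstructions is as follows. Staff a ring with distinct agents. A stable matching must then use every other coalition of the ring. An odd ring leaves no way to do so, and an even ring leaves two. A third seat lets two coalitions of the same parity compete for one agent, which rules out one of the two ways; in (B) both are ruled out. In (C), each way is overturned by one of the side options $L$ and $L'$. Forming both options would restore stability, but they need the same agent.

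The main work is to show that nothing else can go wrong, however many rings overlap and however many ties there are.

\begin{example}\label{ex:menu}
For the menu $\{K,K',L\}$ of Table~\ref{tab}, technicians always receive the same payoff, so they are on no link. Hence every ring alternates between $K$ and $K'$ and is even. Contracts with three seats occur only at even distances. The only seat inside a link is the theorist's seat in $L$, and theorists' links occur only at even distances. So there is no obstruction. The same holds for $\{K,K',L'\}$. The menu $\{K'',K'\}$ has obstruction (B), and $\{K,K',L,L'\}$ has obstruction (C).\hfill$\diamond$
\end{example}

\section{Stability in the absence of odd rings}\label{sec:alg}

\subsection{Components and sides}

Fix a market. Draw an arc from a listed coalition $S$ to a listed coalition $T$ if some $i\in S\cap T$ has $x_i(S)<x_i(T)$. A \textbf{component} is a strongly connected component of this \textbf{improvement digraph}.

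The following notions refer to a family $\Sc$ of listed coalitions. A member $i$ of $S\in\Sc$ is an \textbf{entrant} of $S$ if some coalition in $\Sc$ that contains her pays her less than $S$. She is a \textbf{leaver} of $S$ if some such coalition pays her more. She can be both. An agent is \textbf{active} if her payoffs in $\Sc$ are not all equal.

A \textbf{split} of $\Sc$ is a division of the active agents into two sides $P$ and $R$ such that
\begin{equation}\label{eq:split}
\text{if $i$ is an entrant and $j\ne i$ is a leaver of the same coalition, they are on different sides.}
\end{equation}
Side $P$ \textbf{can propose} unless there are different coalitions $S,T\in\Sc$ and agents $g,p,r$ such that
\begin{equation}\label{eq:tie}
\begin{gathered}
g\in S\cap T,\qquad x_g(S)=x_g(T),\\
p\in P\setminus\{g\}\text{ is an entrant of }S,\qquad r\in R\setminus\{g\}\text{ is a leaver of }T.
\end{gathered}
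\end{equation}
The definition for side $R$ is symmetric. Entrants and leavers in a subfamily of $\Sc$ are also entrants and leavers in $\Sc$. Hence a split, and the ability of a side to propose, pass to every subfamily.

\subsection{The algorithm}

The first procedure is a version of deferred acceptance \citep{GS}. The second applies it to one component at a time, a device from the theory of kernels \citep{Richardson,NL}.\medskip

\noindent\textbf{Proposal algorithm}\smallskip

\noindent\textbf{Input:} A family $\Sc$ with a split in which $P$ can propose. Start with $\mu=\emptyset$.\smallskip

\noindent\textbf{Step $k$ ($k\geq1$).} If no coalition in $\Sc$ blocks $\mu$, stop. Otherwise choose a blocking coalition $S\in\Sc$ such that no member of $S\cap P$ is paid more by another blocking coalition in $\Sc$. Remove from $\mu$ all coalitions that meet $S$, and add $S$.\smallskip

\noindent\textbf{Output:} The matching $\mu$.\medskip

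\noindent\textbf{Component algorithm}\smallskip

\noindent\textbf{Input:} A market in which each component has a split with a side that can propose.\smallskip

\noindent\textbf{Step $k$ ($k\geq1$).} If no listed coalition remains, stop. Otherwise, in the improvement digraph of the remaining coalitions, choose a strongly connected component $\Sc$ with no outgoing arc. It inherits a split from the component that contains it. Run the proposal algorithm on $\Sc$, form the coalitions it returns, and delete every coalition that meets one of them.\smallskip

\noindent\textbf{Output:} The set of all coalitions formed.

\begin{theorem}\label{thm:ordinal}
If a market has no odd ring, then each of its components has a split. If, in addition, one side of each split can propose, then the component algorithm returns a stable matching in polynomial time.
\end{theorem}

The proof is in Appendix~\ref{app:ordinal}. Deferred acceptance works as long as an option denied to a proposer never becomes available again. With large coalitions, this could fail in the following way. Agent $g$ denies $S$ to proposer $p$ because she belongs to $T$, and later another agent $r$ breaks up $T$. If $g$ strictly prefers $T$ to $S$, condition \eqref{eq:split} would put her on both sides. If she is indifferent, we are in situation \eqref{eq:tie}.

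Without ties, \eqref{eq:tie} never occurs. So \emph{every hedonic game with strict preferences and no odd ring has a stable partition}. Taking one coalition for each vertex of a digraph and one agent for each arc gives Richardson's theorem that a finite digraph without odd directed cycles has a kernel. In a marriage market all rings are even and either side can propose, with or without ties. In a market without rings, every component is a single coalition.

\begin{example}
Give the groups $\{t_1,e_1\}$ and $\{t_2,e_2\}$ project $K$, and give the groups $\{e_1,t_2,g\}$ and $\{e_2,t_1,g\}$ project $K'$. The four coalitions form one component. Its sides are the theorists and the experimentalists, and $g$ is inactive. The experimentalists cannot propose: $e_1$ is an entrant of one triple, $t_1$ is a leaver of the other, and $g$ is indifferent between them. The theorists can propose. The algorithm then forms $\{t_1,e_1\}$ and $\{t_2,e_2\}$, and this matching is stable.\hfill$\diamond$
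\end{example}

\section{Stability under claims rules}\label{sec:claims}

\subsection{Minimal coalition sizes}

Call a rule $F$ \textbf{ordinally parametric} if there are a linearly ordered set $\Lambda$ and weakly increasing functions $f_t:\Lambda\to[0,\infty]$, $t\in\mathcal T$, with the following property. Every allocation that $F$ chooses for an admissible composition $(t_1,\dots,t_k)$, and in which all payoffs are positive, equals $(f_{t_1}(\lambda),\dots,f_{t_k}(\lambda))$ for some $\lambda\in\Lambda$. The parametric rules of \citet{Young}, which include the constrained equal awards and constrained equal losses rules, have this property.

\begin{theorem}\label{thm:theta}
Suppose that
\begin{enumerate}[label=\emph{(\alph*)},nosep]
\item every admissible composition has at least three members, or
\item for each type $t$, some admissible composition consists of two or more copies of $t$.
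\end{enumerate}
Then a rule guarantees stability on $\I$ if and only if it is ordinally parametric.
\end{theorem}

Every $\theta$-minimal institution satisfies (b). Thus, for arbitrary endowments, a minimal coalition size leaves a rule no freedom beyond the parametric form, except at allocations in which someone receives zero. Condition (a) gives the same conclusion for three-sided matching and for every other requirement that excludes pairs and singletons.

\subsection{Strictly resource monotonic rules}

A rule is \textbf{strictly resource monotonic} if, for each admissible composition, every member's payoff is strictly increasing in the endowment.

Join two types, possibly equal, if two different members of some admissible composition have these types. A \textbf{sector} is a connected component of this graph. A sector is \textbf{two-sided} if its graph is bipartite (and so has no loops) and none of its admissible compositions has more than two members.

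\begin{theorem}\label{thm:strict}
Let $\I$ be any institution. A strictly resource monotonic rule guarantees stability on $\I$ if and only if the following holds in each sector that is not two-sided. There are continuous, strictly increasing bijections $f_t:[0,1]\to[0,c_t]$, one for each type in the sector, such that every allocation chosen for an admissible composition $(t_1,\dots,t_k)$ of the sector equals $(f_{t_1}(\lambda),\dots,f_{t_k}(\lambda))$ for some $\lambda\in[0,1]$.
\end{theorem}

Admitting a single composition with three members therefore forces a parametric rule on the whole sector, including all of its pairs. Theorems~\ref{thm:theta} and~\ref{thm:strict} are proved in Appendix~\ref{app:claims}.

\begin{remark}[Single-peaked preferences]
\citet{GK} show that the uniform and equal surplus rules can be unstable when excess demand and excess supply coexist. Theorem~\ref{thm:main} shows that the same is true of every rule that gives equal amounts to agents with equal peaks, for every minimal size $\theta$. Take two types with peak $1$ and utility $0$ at amount $0$. The first type has utilities $2$ and $1$ at amounts $1/2$ and $3/2$, and the second has utilities $1$ and $2$. Consider a coalition of $\max\{\theta,3\}$ agents that includes both types. With suitable endowments, the rule gives everyone $1/2$ or gives everyone $3/2$. With utilities as payoffs, these two contracts form a ring of length two, which is obstruction (B). In the resulting unstable market, give all unlisted coalitions endowment zero.
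\end{remark}

\section{Conclusion}\label{sec:conc}

For institutions and rules that depend only on types, three obstructions decide whether stable partitions always exist. The same obstructions separate polynomial time from NP-completeness. Strictly resource monotonic rules are stable only for the two classical reasons, two-sidedness and a common parameter. Other menus, such as those in Example~\ref{ex:menu}, can be stable although they have neither feature.

Our necessity arguments use several agents of the same type and endowments that vary freely across coalitions. For a fixed population, or for a restricted class of endowments such as the proportional ones, the absence of obstructions is still sufficient, but we do not claim that it is necessary.

One question that we leave open concerns Theorem~\ref{thm:ordinal}. Our rings may repeat agents and coalitions. With strict preferences, is it enough to exclude odd rings without repetitions? \citet{Chung} shows that it is enough for roommate problems. We do not know the answer for larger coalitions.

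\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:ordinal}}\label{app:ordinal}

Let $\Sc$ be a component. If it consists of one coalition, no agent is active and the empty split works. So assume $|\Sc|\geq2$. All comparisons below are within $\Sc$.

Define a digraph $H$ on the active agents. It has an arc $i\to j$ with \textbf{label} $S$ whenever $i$ is an entrant of $S$ and $j\neq i$ is a leaver of $S$.

\begin{lemma}\label{lem:H}
Suppose that the market has no odd ring. Then $H$ is strongly connected. Moreover, let $i_0\to i_1\to\dots\to i_\ell=i_0$ be a closed walk in $H$ with labels $S_1,\dots,S_\ell$. Then $\ell$ is even, and the market has an even ring in which, for each $h$,
\begin{enumerate}[label=\emph{(\roman*)},nosep]
\item $S_h$ occurs at a position congruent to $h$ modulo $2$, and
\item at a position congruent to $h$ modulo $2$ there is a link at which $i_h$ moves from one of her worst coalitions to one of her best.
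\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ and $j$ be active agents, possibly equal. In the improvement digraph of $\Sc$, take a shortest path $T_1,\dots,T_k$ from the set of best coalitions of $i$ to the set of worst coalitions of $j$. For $0<h<k$, let $j_h$ be an agent who gains by moving from $T_h$ to $T_{h+1}$. Put $j_0=i$ and $j_k=j$.

Consecutive agents in $j_0,\dots,j_k$ are different. If $k=1$, this holds because no coalition is both best and worst for an active agent. If $k\geq 2$, then $j_1\neq i$ because $T_1$ is best for $i$, and $j_{k-1}\ne j$ because $T_k$ is worst for $j$. Finally, $j_h=j_{h+1}$ with $0<h<k-1$ would give an arc from $T_h$ to $T_{h+2}$ and so a shorter path.

Each $j_{h-1}$ is an entrant of $T_h$, and each $j_h$ is a leaver of $T_h$. Thus $j_0\to\dots\to j_k$ is a walk in $H$, and $H$ is strongly connected.

If $j=i$, agent $i$ gains by moving from $T_k$ to $T_1$, which closes a ring of length $k$. Hence $k$ is even. Call $T_1,\dots,T_k$ the \emph{loop} of $i$.

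Now take the closed walk in the statement. Between $S_h$ and $S_{h+1}$, insert two consecutive copies of the loop of $i_h$. Agent $i_h$ gains at each of the three junctions:
\begin{itemize}[nosep]
\item from $S_h$ to her best coalition, since she is a leaver of $S_h$;
\item from her worst to her best coalition, between the two copies;
\item from her worst coalition to $S_{h+1}$, since she is an entrant of $S_{h+1}$.
\end{itemize}
Consecutive agents are different throughout, so we obtain a ring. All loops have even length. Hence the length of this ring has the parity of $\ell$, so $\ell$ is even, and (i) and (ii) hold.
\end{proof}

A strongly connected digraph whose closed walks are all even is bipartite: fix a vertex, and classify every vertex by the parity of the walks that reach it from there. The splits of $\Sc$ are exactly the bipartitions of $H$. So $\Sc$ has a split, which is unique up to the names of the sides and can be computed in polynomial time.

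\begin{lemma}\label{lem:DA}
Let $\Sc$ be any family with a split in which $P$ can propose. The proposal algorithm is well defined and chooses each coalition at most once. It returns a matching that no coalition in $\Sc$ blocks.
\end{lemma}

\begin{proof}
\emph{A choice is always possible.} Take any blocking coalition. If it cannot be chosen, one of its members $p\in P$ is paid more by another blocking coalition. Let $S$ be a best blocking coalition for $p$. Then $p$ is an entrant of $S$. By \eqref{eq:split}, no other member of $S\cap P$ is a leaver of $S$. So $S$ can be chosen.\smallskip

\emph{An invariant.} We show by induction that the following holds at the start of every step.
\begin{quote}
$(*)$ If $p\in P$ is matched and $S\in\Sc$ pays her more than $\mu$ does, then some member $g\ne p$ vetoes $S$.
\end{quote}
It holds when $\mu$ is empty. Assume that it holds for $\mu$, and let $\mu'$ be the next matching.

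By $(*)$, the coalition chosen in this step contains no matched agent of $P$. It contains no matched inactive agent either, since such an agent vetoes all of her coalitions. Therefore
\begin{equation}\label{eq:leave}
\text{each removed coalition has a leaver in $R$ who belongs to the chosen coalition.}
\end{equation}

Let $p\in P$ be matched in $\mu'$, and let $S$ pay her more than $\mu'$ does. Then $p$ is an entrant of $S$. We first find a member $g\neq p$ who vetoes $S$ at $\mu$. If $p$ is not in the chosen coalition, she has the same coalition in $\mu$, and $(*)$ provides $g$. Otherwise $p$ is unmatched in $\mu$. By the rule for choosing, $S$ does not block $\mu$, and the veto cannot come from $p$.

In both cases $S\notin\mu$. So $g$ belongs to some $T\in\mu$ with $T\ne S$ and $x_g(T)\ge x_g(S)$. If $T$ is not removed, or if $g$ is in the chosen coalition, then $g$ still vetoes $S$ at $\mu'$. Otherwise, by \eqref{eq:leave}, $T$ has a leaver $r\in R\setminus\{g\}$. We show that this is impossible.
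\begin{itemize}[nosep]
\item If $x_g(T)=x_g(S)$, then \eqref{eq:tie} holds, although $P$ can propose.
\item If $x_g(T)>x_g(S)$, then $g$ is a leaver of $S$ and an entrant of $T$. Applying \eqref{eq:split} to $p$ and $g$ gives $g\in R$. Applying it to $g$ and $r$ gives $g\in P$.
\end{itemize}
Thus $(*)$ holds for $\mu'$, and \eqref{eq:leave} holds at every step.\smallskip

\emph{Termination.} Suppose that $T$ is removed. By \eqref{eq:leave}, some member $r\in R$ moves to a coalition that pays her more than $T$. She is an entrant of every such coalition. By \eqref{eq:split}, no other agent of $R$ is a leaver of it, so by \eqref{eq:leave} it is removed only when $r$ herself moves up again. Hence $r$ vetoes $T$ from then on. A coalition that belongs to the current matching does not block it either. So no coalition is chosen twice, and the algorithm stops at a matching that no coalition in $\Sc$ blocks.
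\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ordinal}}]
We have shown that splits exist. Consider a step of the component algorithm, with family $\Sc$ and with matching $\mu$ returned by the proposal algorithm.

By Lemma~\ref{lem:DA}, each coalition in $\Sc$ is vetoed at $\mu$. It therefore meets a coalition of $\mu$ and is deleted. Let $T\notin\Sc$ be another coalition deleted in this step. It shares a member $i$ with some $S\in\mu$. No arc leaves $\Sc$, so $x_i(T)\le x_i(S)$ and $i$ vetoes $T$.

Coalitions formed in later steps are disjoint from those of $\mu$, so these vetoes persist. Every listed coalition is eventually deleted. Hence the output is a stable matching. The families used in different steps are disjoint, so each listed coalition is chosen at most once in the entire run, and the running time is polynomial.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

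The last sentence of the theorem follows from (i), (ii), and Lemma~\ref{lem:red}. We divide the rest of the proof into three parts.

\subsection*{Part 1. Without obstructions, every market has a stable matching}

Take a market over a menu with no obstruction. Since (A) is absent, the market has no odd ring. Let $\Sc$ be a component with at least two coalitions, and let $(P,R)$ be its split. By Theorem~\ref{thm:ordinal}, it suffices to show that one side can propose. Since $\Sc$ is strongly connected, each of its coalitions has an entrant and a leaver. Call a coalition \emph{large} if it has at least three members.\smallskip

\noindent\textbf{Claim.} \emph{If $P$ cannot propose, then a large coalition labels an arc of $H$ from $P$ to $R$.}\smallskip

Let $S,T,g,p,r$ be as in \eqref{eq:tie}. We distinguish three cases.\smallskip

\noindent\emph{Case 1: $p$ is a leaver of $S$ and $r$ is an entrant of $T$.} Then $x_p(S)$ lies strictly between the worst and best payoffs of $p$, and the same is true of $x_r(T)$ for $r$. Apply Lemma~\ref{lem:H}(ii) to a closed walk of $H$ through $p$ and $r$. These agents are on different sides, so we obtain an even ring with two links at odd distance. The seat of $p$ in $S$ lies inside one of them, and the seat of $r$ in $T$ lies inside the other. The seats of $g$ in $S$ and in $T$ differ from these seats and have the same type. This is obstruction (C), so the case does not occur.\smallskip

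\noindent\emph{Case 2: $p$ is not a leaver of $S$.} Then $S$ has a leaver $j\ne p$. By \eqref{eq:split}, $j\in R$, and $S$ labels the arc $p\to j$. If $S$ is large, we are done. Otherwise $S=\{p,g\}$ and $j=g$. Since $x_g(T)=x_g(S)$, agent $g\in R$ is also a leaver of $T$. So $T$ has two leavers $g$ and $r$ in $R$. An entrant $e$ of $T$ differs from at least one of them, so $e\in P$. Hence $T$ is large and labels the arc $e\to r$.\smallskip

\noindent\emph{Case 3: $r$ is not an entrant of $T$.} Then $T$ has an entrant $e\neq r$. We have $e\in P$, and $T$ labels $e\to r$. If $T$ is large, we are done. Otherwise $e=g$, and $g\in P$ is also an entrant of $S$. So $S$ has two entrants $g$ and $p$ in $P$. A leaver $j$ of $S$ must then be in $R$. Hence $S$ is large and labels $p\to j$.\smallskip

This proves the claim. If neither side could propose, the claim and its mirror image would give an arc from $P$ to $R$ and an arc from $R$ to $P$, both labeled by large coalitions. In a closed walk of $H$ through both arcs, they are at odd distance. Lemma~\ref{lem:H}(i) would then give obstruction (B). So one side can propose, and it can be identified by checking \eqref{eq:tie}. This proves (i).

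\subsection*{Part 2. Each obstruction gives a market without a stable matching}

Given a ring of length $n\ge3$, construct its \emph{ring market} as follows. For each link $s$, create an agent $i_s$ of type $t(b_s)$. List a coalition $S_s$ with contract $K_s$ in which $i_{s-1}$ has seat $a_s$ and $i_s$ has seat $b_s$. Fill all other seats with \emph{private} agents, who belong to only one listed coalition. The coalitions $S_s$ are distinct because $n\geq3$.

For a matching $\mu$, let $z_s=1$ if $S_s\in\mu$ and $z_s=0$ otherwise. Consecutive coalitions intersect, so $z_s$ and $z_{s+1}$ are never both $1$. Call $s$ a \emph{gap} if $z_s=z_{s+1}=0$. The sequence $z$ changes value from $s$ to $s+1$ exactly when $s$ is not a gap. So the number of gaps has the parity of the length of the ring.

In all markets below, $i_{s-1}$ receives her highest payoff in $S_s$ and nowhere else. Hence, if $S_s\notin\mu$, neither $i_{s-1}$ nor a private agent vetoes $S_s$. Suppose, by contradiction, that $\mu$ is stable.\smallskip

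\noindent\emph{Obstruction (A).} Traverse the ring three times, so that its length is odd and at least $3$, and take the ring market. There is a gap $s$. Agent $i_s$ is unmatched, so $S_s$ blocks.\smallskip

\noindent\emph{Obstruction (B).} Let the ring have even length $n$, and let $K_0$ and $K_d$ have at least three seats, with $d$ odd and $0<d<n$. Traverse the ring twice and take the ring market, with indices modulo $2n$. Modify it by letting one agent $g$ fill the same third seat in $S_0$ and $S_n$, and another agent $h$ fill the same third seat in $S_d$ and $S_{n+d}$.

If $s$ is a gap, only $g$ or $h$ can veto $S_s$. So $s\in\{0,n,d,n+d\}$ and $z_{s+n}=1$. In particular, each of the sets $\{0,n\}$ and $\{d,n+d\}$ contains at most one gap. The number of gaps is even, so it is $0$ or $2$.

If there is no gap, $z$ alternates. Then $z_0=z_n=1$ or $z_d=z_{n+d}=1$, which is impossible because these coalitions intersect.

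So there is one gap in each set. After shifting indices by $n$ if necessary, $n$ is a gap. Thus $z_0=1$ and $z_n=0$. Since $n$ is even, there must be a gap in $\{0,\dots,n-1\}$. This gap is $d$, and hence $z_{n+d}=1$. On the other hand, the only gap in $\{n,\dots,n+d-1\}$ is $n$. So $z$ changes value $d-1$ times between $n$ and $n+d$, and $z_{n+d}=z_n=0$. This is a contradiction.\smallskip

\noindent\emph{Obstruction (C).} Let $m$ lie inside link $0$ and $m'$ inside link $d$, with $d$ odd. By traversing the ring twice, we may assume that its even length $n$ is at least $4$. Add two coalitions to the ring market. Coalition $U$ has contract $L$, with $i_0$ in seat $m$. Coalition $U'$ has contract $L'$, with $i_d$ in seat $m'$. One new agent fills seat $g$ of $U$ and seat $g'$ of $U'$, and all other seats are filled by private agents. At most one of $U$ and $U'$ is in $\mu$.

If neither is in $\mu$, there is no gap, so $z_0=1$ or $z_d=1$. In the first case $U$ blocks, and in the second case $U'$ blocks.

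So, by symmetry, assume that $U\in\mu$ and $U'\notin\mu$. Then $z_0=z_1=0$. No $s\in\{1,\dots,n-1\}$ is a gap, since otherwise $i_s$ would be unmatched and $S_s$ would block. Hence $z$ alternates from position $1$ to position $n$, which gives $z_0=z_n=1$. This is a contradiction.\smallskip

In each case, call the resulting market $G$. We record two properties of agent $i_0$.
\begin{enumerate}[label=(G\arabic*),nosep]
\item Her highest payoff in $G$ is $x(a_1)$.
\item Deleting all coalitions that contain her leaves a market with a stable matching.
\end{enumerate}
For (G2), the remaining improvement digraph is acyclic. Indeed, its arcs run forward along the broken ring, possibly through $U'$. Such a market has no ring and all of its components are single coalitions, so Theorem~\ref{thm:ordinal} applies.

\subsection*{Part 3. NP-completeness}

Let $\K'$ be the finite set of contracts used in $G$. Stability of a matching can be checked in polynomial time, so the problem is in NP. We reduce from 3-SAT with exactly three literal occurrences in each clause. As in the hardness results of \citet{Ronn} and \citet{Manlove}, ties encode the choices.

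We use agents of three levels. Level $0$ has type $t(a_1)$, level $1$ has type $t(b_1)=t(a_2)$, and level $2$ has type $t(b_2)$. There are two kinds of coalitions, in which all seats not mentioned are filled by private agents.
\begin{itemize}[nosep]
\item A \emph{low} coalition has contract $K_1$, a level-$0$ agent in seat $a_1$, and a level-$1$ agent in seat $b_1$.
\item A \emph{high} coalition has contract $K_2$, a level-$1$ agent in seat $a_2$, and a level-$2$ agent in seat $b_2$.
\end{itemize}
Level-$1$ agents strictly prefer high coalitions to low ones. Level-$2$ agents are indifferent among all of their coalitions.

For each variable $v$, take a separate copy of $G$ and let $q_v$ be its agent $i_0$, who has level $0$. Create two level-$1$ agents, named after the literals $v$ and $\neg v$, and a level-$2$ agent $y_v$. Join each of these two literal agents to $q_v$ by a low coalition and to $y_v$ by a high coalition.

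For each clause, create three level-$2$ agents, one for each occurrence of a literal, and two level-$1$ \emph{spare} agents. Join each occurrence agent by high coalitions to the agent of its literal and to both spare agents. The market has size linear in the size of the formula.\smallskip

Suppose that the formula has a satisfying assignment. Match $q_v$ with the false literal of $v$, and $y_v$ with the true one. In each clause, leave one occurrence of a true literal unmatched, and match the other two occurrences with the spare agents. In each copy of $G$, use the matching from (G2). We check that every listed coalition is vetoed.
\begin{itemize}[nosep]
\item A coalition that contains $q_v$ is vetoed by $q_v$, by (G1).
\item The other coalitions in a copy of $G$ are vetoed by (G2).
\item A high coalition whose level-$2$ agent is matched is vetoed by that agent.
\item Any other high coalition joins an unmatched occurrence to a spare agent or to a true literal. That agent is already in a high coalition and vetoes it.
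\end{itemize}
So the matching is stable.\smallskip

Conversely, let $\mu$ be stable. Each $q_v$ is in a low coalition. Otherwise, the part of $\mu$ inside her copy of $G$ would be a stable matching of $G$. Declare the literal matched with $q_v$ to be false and its negation to be true. Suppose that all three literals of a clause are false. One of its occurrence agents is not matched with a spare agent. The agent of her literal is in a low coalition, so she is unmatched. The high coalition that joins these two agents then blocks $\mu$, a contradiction. Hence the assignment satisfies the formula. This proves (ii).\qed

\section{Proofs of Theorems~\ref{thm:theta} and~\ref{thm:strict}}\label{app:claims}

\begin{lemma}\label{lem:param}
The menu $\K(\I,F)$ has no ring if and only if $F$ is ordinally parametric.
\end{lemma}

\begin{proof}
If $F$ is ordinally parametric, choose a parameter for each contract. The parameter increases strictly along every link, so there is no ring.

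Conversely, suppose that there is no ring. Write $K\to K'$ if some seat of $K$ pays strictly less than some seat of $K'$ of the same type. We claim that this relation has no cycle. Otherwise take a shortest one. If it has length one, it uses two different seats of one contract and is a ring. If it is longer and enters and leaves some contract through the same seat, that contract can be skipped, which gives a shorter cycle. Thus a shortest cycle is a ring, a contradiction.

By Szpilrajn's extension theorem, $\to$ extends to a linear order on $\Lambda:=\K(\I,F)$. Let $f_t(K)$ be the supremum of the payoffs of type-$t$ seats in $K$ and in all contracts that precede it, or $0$ if there is no such seat. Then $f_t$ is weakly increasing. None of these seats pays more than a type-$t$ seat of $K$, so each type-$t$ seat of $K$ pays exactly $f_t(K)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:theta}}]
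Every obstruction contains a ring. By Theorem~\ref{thm:main} and Lemma~\ref{lem:param}, it suffices to show that, under (a) or (b), every ring gives an obstruction.

Under (a), traverse the ring twice. Two consecutive contracts then give obstruction (B).

Under (b), take a link $s$ of type $t$ and a number $y$ with $x(b_s)<y<x(a_{s+1})\le c_t$. Let the composition with $k\ge2$ copies of $t$ be admissible. By anonymity, at endowment $ky$ it pays $y$ to each member. Insert this contract between $K_s$ and $K_{s+1}$, using two of its seats. The result is a ring that is longer by one. One of the two rings is odd, which is obstruction (A).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strict}}]
Every obstruction lies within one sector.\smallskip

\noindent\emph{Sufficiency.} A sector in which the rule has the stated form has no ring. In a two-sided sector, the types of consecutive links are on different sides, so every ring is even. No contract has three seats. In (C), the seats $m$ and $m'$ would have types on different sides, and hence so would $g$ and $g'$. So there is no obstruction, and Theorem~\ref{thm:main} applies.\smallskip

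\noindent\emph{Necessity.} Fix an admissible composition. Payoffs increase with the endowment and sum to it, so each payoff is a $1$-Lipschitz function of the endowment. For a member of type $t$, it is therefore a continuous, strictly increasing bijection onto $[0,c_t]$.

A \emph{step} from $t$ to $t'$ is an admissible composition together with two different members of types $t$ and $t'$. Its \emph{map} sends the first member's payoff to the second member's payoff. This map is an increasing homeomorphism from $[0,c_t]$ to $[0,c_{t'}]$. A \emph{route} is a sequence of consecutive steps, and its map is the composition of their maps. Reversing a route inverts its map.

We first show that every closed route of odd length has the identity as its map $\phi$. Otherwise, after reversing the route if necessary, $\phi(y)<y$ for some $y\in(0,c_t)$. Follow the route starting from payoff $y$, and raise the payoff by $\varepsilon>0$ between consecutive steps. For small $\varepsilon$, all payoffs stay strictly between zero and the claims, and the final payoff is still below $y$. The allocations used along the way form an odd ring. This contradicts Theorem~\ref{thm:main}.

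Now take a sector that is not two-sided. It has a closed route of odd length. This comes either from a loop or odd cycle of its graph, or from three steps around three members of one composition. Since the sector is connected, such a route exists at each of its types: go to the odd route, follow it, and return the same way. Appending an odd closed route to an even one gives an odd one. Hence every closed route in the sector has the identity as its map.

Fix a type $t_0$ in the sector and let $f_{t_0}(\lambda)=\lambda c_{t_0}$. For any other type $t$, let $f_t=\phi\circ f_{t_0}$, where $\phi$ is the map of any route from $t_0$ to $t$. This does not depend on the route. Each step from $t$ to $t'$ then has map $f_{t'}\circ f_t^{-1}$. So in every allocation of the sector, all members have the same value of $f_t^{-1}$ at their payoffs, and this value is the required $\lambda$.
\end{proof}

\end{document}
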